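\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}

\newcommand{\sn}{\mathfrak S_n}
\newcommand{\rsn}{\mathbb R[\sn]}
\newcommand{\cone}{\mathcal C}
\newcommand{\imm}[1]{\mathrm{Imm}_{#1}}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\wt}{\mathrm{wt}}

\begin{document}

\title[Stembridge's cone and finite tests for positivity]
{Stembridge's cone and finite tests for positivity on planar networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask when finitely many planar networks suffice to decide whether a polynomial in the entries of a path matrix has nonnegative coefficients on every planar network. For immanants, this is Stembridge's question of whether the products of interval symmetrizers span a polyhedral cone in $\rsn$. We prove for all $n$ that the answer is affirmative in the quotient of $\rsn$ indexed by partitions having at most four columns. We also solve the problem for arbitrary polynomials in the entries of a $p\times p$ matrix: a finite test exists if and only if $p\le 2$. Stembridge's question for the full group algebra is not settled here.
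\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Let $F$ be a planar network of order $p$, that is, one having $p$ sources and $p$ sinks. Give its edges indeterminate weights, and let $A(F)$ be its path matrix. Call a polynomial $f$ in the entries of $x=(x_{i,j})_{i,j\in[p]}$ \emph{subtraction-free on $F$} if $f(A(F))$ has nonnegative coefficients. By Lindstr\"om's lemma~\cite{Lin}, products of minors are subtraction-free on every network. Given a space $V$ of polynomials, call a set $\mathcal T$ of networks a \emph{test set} for $V$ if each $f\in V$ which is subtraction-free on all members of $\mathcal T$ is subtraction-free on all networks of order $p$.

\begin{prob}\label{p:main}
Decide which spaces of polynomials have finite test sets.
\end{prob}

The best known case concerns the \emph{immanants}
\[
\imm\theta(x)=\sum_{w\in\sn}\theta(w)\,x_{1,w(1)}\cdots x_{n,w(n)},
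\]
where $\theta$ is any linear functional on $\rsn$. For an interval $I\subseteq[n]$, let $z_I\in\rsn$ be the average of all permutations of $I$. Let $\Pi_n$ be the set of finite products of these \emph{interval symmetrizers}, and define
\[
\cone_n=\mathrm{span}_{\mathbb R_{\ge0}}\Pi_n .
\]
By work of Goulden--Jackson~\cite{GJ} and Stembridge~\cite{StemImm}, $\imm\theta$ is subtraction-free on all networks precisely when $\theta$ is nonnegative on $\cone_n$. Greene~\cite{Greene} proved that irreducible characters have this property. Stembridge conjectured the same for monomial characters~\cite[Conj.\,5.2]{StemConj}. (See \cite{GN}, \cite{PylCyl} for recent work on that conjecture, and \cite{McN} for related cones.) He also asked whether $\cone_n$ has finitely many extreme rays~\cite[\S 5]{StemConj}. This is Problem~\ref{p:main} for immanants.

Partial answers are of two kinds. The first kind bounds $n$. Stembridge showed that $\cone_n$ is polyhedral for $n\le5$. An unpublished report of Agrawal and Sotirov~\cite{AS}, which we know only at second hand, treats $n=6$. The second kind restricts attention to the space
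\[
V_r=\mathrm{span}\{\text{products of at most $r$ minors of $x$}\}.
\]
The immanants in $V_2$ and $V_3$ are governed by the Temperley--Lieb immanants of Rhoades--Skandera~\cite{RS} and by the $A_2$-web immanants of Pylyavskyy~\cite{PylWeb}. (See also \cite{LamWeb}.) In these cases, local rules with nonnegative coefficients reduce every diagram to a basis~\cite{Kup}. For $r=4$ a web basis is known, but the rules which reduce a web to this basis involve signs~\cite{GPPSS}.

We give two further answers to Problem~\ref{p:main}. First, $V_4$ has a finite test set in every order. It follows that for all $n$, the image of $\cone_n$ in the four-column quotient of $\rsn$ is polyhedral. Second, the space of all polynomials in the entries of a $p\times p$ matrix has a finite test set if and only if $p\le2$. We have not seen this second case treated before. One might expect a different answer for $p=3$, since the corresponding Grassmannian $\mathrm{Gr}(3,6)$ has only finitely many clusters~\cite{Scott}. These results fall short of deciding whether $\cone_n$ itself is polyhedral for $n\ge7$. The second of them shows that this question cannot be settled by reducing all networks to Postnikov's reduced ones, as we do in proving the first.

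In Section~\ref{s:networks} we relate planar networks to interval symmetrizers, and in Section~\ref{s:graphs} we relate them to bipartite graphs. We prove the result on $V_4$ in Section~\ref{s:four}. In Sections~\ref{s:body}--\ref{s:flows} we introduce a family of convex bodies and show that these describe limits of flows on networks of order $3$. We use them in Section~\ref{s:order} to prove the result on arbitrary polynomials. Section~\ref{s:open} contains a negative answer to the analog of Stembridge's question in some other Coxeter groups, and open problems.

\section{Interval symmetrizers and planar networks}\label{s:networks}

\subsection{Interval symmetrizers}
We multiply permutations from left to right, so that $vw$ maps $a$ to $w(v(a))$. Each product $z_{I_1}\cdots z_{I_m}$ is then the distribution of a random permutation, obtained by shuffling the positions in $I_1$ uniformly, then those in $I_2$, and so on. Some products are nonnegative combinations of shorter ones. For example, we have
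\[
z_{[1,2]}z_{[2,3]}z_{[1,2]}=\tfrac34 z_{[1,3]}+\tfrac14 z_{[1,2]} .
\]
A composition $\mu$ of $n$ divides $[n]$ into consecutive intervals of sizes $\mu_1,\mu_2,\dotsc$, which we call its \emph{blocks}. Let $z_\mu$ be the product of their symmetrizers. Given compositions $\mu,\nu$ with $p$ parts, define the \emph{table} of $w\in\sn$ to be the $p\times p$ matrix $M(w)$ whose $i,j$ entry counts the elements of block $i$ of $\mu$ which $w$ maps into block $j$ of $\nu$.

\subsection{Networks, flows, and routings}
A \emph{planar network of order $p$} is a finite acyclic directed multigraph embedded in a disc, with sources $1,\dotsc,p$ on the left boundary and sinks $1,\dotsc,p$ on the right boundary, both numbered from top to bottom. Sources have no incoming edges, sinks have no outgoing edges, and each boundary vertex has degree at most $1$. Edge $e$ has weight $t_e$. The $i,j$ entry of $A(F)$ is the sum, over paths from source $i$ to sink $j$, of the product of the edge weights.

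A \emph{flow} on $F$ is a function $\kappa$ from edges to $\mathbb N$ which is conserved at each interior vertex. Let $\mu_i$ be its value at source $i$, let $\nu_j$ be its value at sink $j$, and let $n=\sum_i\mu_i$. Replace each edge $e$ by $\kappa_e$ parallel \emph{lanes}. A \emph{routing} of $\kappa$ is a choice, at each interior vertex, of a bijection from incoming lanes to outgoing lanes. If we number the lanes at the sources and at the sinks from top to bottom, then each routing determines a permutation $w\in\sn$ and a table $M(w)$. All probabilities and expectations will refer to a uniformly random routing.

The next two lemmas are forms of the arguments in \cite{GJ}, \cite{StemImm}. Write $x^M=\prod x_{i,j}^{M_{i,j}}$ and $M!=\prod M_{i,j}!$.

\begin{lem}\label{l:coef}
Let $f=\sum_M\phi(M)x^M/M!$. Every monomial appearing in $f(A(F))$ is $t^\kappa$ for some flow $\kappa$. The coefficient of $t^\kappa$ is $c_\kappa\,\EE\,\phi(M(w))$, where $c_\kappa>0$ does not depend upon $f$.
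\end{lem}
\begin{proof}
By the multinomial theorem, $A(F)^M/M!$ is a sum over multisets of paths containing $M_{i,j}$ paths from source $i$ to sink $j$. A multiset in which each path $P$ appears $m_P$ times and each edge $e$ is used $\kappa_e$ times contributes $t^\kappa/\prod_P m_P!$. This multiset arises from exactly $\prod_e\kappa_e!/\prod_P m_P!$ routings of $\kappa$. Thus we may take $c_\kappa$ to be the number of routings divided by $\prod_e\kappa_e!$.
\end{proof}

List the interior vertices in the support of $\kappa$ in any order compatible with the edge directions. To \emph{sweep} the flow, we begin with a curve lying just to the right of the sources, and move it across these vertices one at a time. At each stage the curve meets $n$ lanes, which we number from top to bottom.

\begin{lem}\label{l:sweep}
The lanes entering the $i$th vertex of a sweep form an interval $I_i$. The distribution of $w$ is $z_{I_1}z_{I_2}\cdots$.
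\end{lem}
\begin{proof}
Let $y$ be the next vertex. A lane lying between two lanes which enter $y$ leads into a region bounded by those two lanes and the curve. This region contains no sink, so every continuation of the lane reaches $y$. Since all predecessors of $y$ have been swept, the lane enters $y$ directly. Thus $I_i$ is an interval, and the random bijection at $y$ shuffles it uniformly.
\end{proof}

Conversely, fix a product $D=z_{I_1}\cdots z_{I_m}$ and compositions $\mu,\nu$ with $p$ parts. Draw $n$ horizontal lanes, and for each factor $z_I$ of $z_\mu Dz_\nu$ in turn, pinch the lanes in $I$ together at a vertex. Combine into a single edge the lanes of each block at the boundary, and each maximal set of adjacent lanes joining the same two vertices. This gives the \emph{star network} of $D$, which has order $p$, and a flow on it having distribution $z_\mu Dz_\nu$. Its number of edges is bounded in terms of $m$ and $p$.

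Taking $\mu=\nu=(1,\dotsc,1)$, we recover the fact that $\imm\theta$ is subtraction-free on all networks if and only if $\theta$ is nonnegative on $\Pi_n$. By Farkas' lemma, $\cone_n$ is therefore polyhedral if and only if the $n\times n$ immanants have a finite test set.

\section{Bipartite graphs and reduced networks}\label{s:graphs}

\subsection{Matchings and moves}
In Sections~\ref{s:graphs}--\ref{s:four}, a \emph{graph} is a bipartite multigraph embedded in a disc. Its boundary vertices $1,\dotsc,2p$ appear in cyclic order, are black, and have degree at most $1$. A \emph{matching} is required to cover all interior vertices. For each $p$-element set $I\subseteq[2p]$, let $D_I(G)$ be the sum of the weights $\wt(K)=\prod_{e\in K}t_e$ of the matchings $K$ which cover exactly the boundary vertices in $I$.

A \emph{lollipop} is an interior leaf adjacent to a boundary vertex. Call $G$ \emph{clean} if all of its components meet the boundary and all of its interior leaves are lollipops. We use the following moves on clean graphs.
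\begin{enumerate}
\item[(M1)] Contract both edges at an interior vertex of degree $2$ whose neighbors are distinct interior vertices, or reverse this operation, provided that the result is clean.
\item[(M2)] Choose a face bounded by four edges $e_i=y_iy_{i+1}$ ($i\in\mathbb Z/4$), where $y_1,\dotsc,y_4$ are distinct and have degree at least $3$. Delete these edges, and add new vertices $y_i'$, legs $y_iy_i'$, and edges $e_i'=y_i'y_{i+1}'$.
\end{enumerate}
Both moves preserve the number of regions into which the graph divides the disc. Call a clean graph \emph{reduced} if no sequence of moves produces two edges having the same endpoints. These are the reduced plabic graphs of \cite{Post}, in bipartite and leafless form, with isolated boundary vertices playing the role of black lollipops. (See \cite{FWZ}, \cite{LamGrass}.) Call a reduced graph \emph{full} if all polynomials $D_I(G)$ are nonzero, that is, if it parametrizes the top cell of the totally nonnegative Grassmannian.

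Each matching $K_0$ orients $G$: direct the edges of $K_0$ from black to white, and all other edges from white to black. We need the following known facts.

\begin{prop}\label{p:plabic}
Fix $p\ge1$.
\begin{enumerate}
\item Every reduced graph having some $D_I\ne0$ can be obtained from a full graph by deleting edges, discarding components which consist of one interior edge, and applying \textup{(M1)}.
\item A full graph is connected and has $p^2+1$ regions. Up to \textup{(M1)}, there are finitely many full graphs.
\item A full graph has a matching which covers exactly the boundary vertices $1,\dotsc,p$ and whose orientation is acyclic.
\end{enumerate}
\end{prop}
\noindent
Statement (1) is the fact that one reaches the top cell by adding boundary bridges to a reduced graph~\cite[\S 7]{LamGrass}. For (2), see \cite{Post}, \cite{FWZ}. Statement (3) is \cite[Lem.\,3.2]{PSW}.

\subsection{Passing between graphs and networks}\label{ss:pass}
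Suppose that a graph $G$ has a matching $K_0$ as in Proposition~\ref{p:plabic}\,(3). Its orientation is then a planar network $F$, with boundary vertex $2p+1-j$ as sink $j$. The map $K\mapsto K\triangle K_0$ is a bijection from matchings to families of vertex-disjoint source-to-sink paths. For sets $R,C\subseteq[p]$ of equal size, Lindstr\"om's lemma therefore gives
\begin{equation}\label{eq:minor}
D_{I(R,C)}(G)=\wt(K_0)\,\det A(F)_{R,C}\Big|_{t_e\mapsto t_e^{-1}\ (e\in K_0)},
\end{equation}
where $I(R,C)=([p]\smallsetminus R)\cup\{2p+1-j \mid j\in C\}$.

Every path matrix is a specialization of one obtained in this way. Given a network, delete the edges which lie on no source-to-sink path, and any isolated interior vertices. By Lemma~\ref{l:sweep}, the incoming edges at each interior vertex are now consecutive. We may thus split this vertex into a black vertex which receives the incoming edges and a white vertex which emits the outgoing edges, joined by a new edge. Similarly, insert a new edge and a white vertex after each source. The new edges form the matching $K_0$, and setting their weights equal to $1$ recovers the original path matrix.

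Choose one full graph from each (M1)-class and orient it as in Proposition~\ref{p:plabic}\,(3). Call the resulting finitely many networks the \emph{reduced networks} of order $p$. Each is connected and has $p^2+1-2p$ independent cycles. Every vertex other than a source has positive indegree, and so
\begin{equation}\label{eq:indeg}
\sum_{y\text{ not a source}}(\mathrm{indeg}(y)-1)=\#\text{edges}-\#\text{vertices}+p=p(p-1).
\end{equation}

\section{Products of at most four minors}\label{s:four}

Let $g$ be a homogeneous polynomial of degree $4$ in variables $D_I$, and let $g(G)$ be the result of substituting $D_I(G)$ for $D_I$. In each monomial $t^m$ of $g(G)$, the exponents $m_e$ sum to $4$ at every interior vertex. Call $(G,m)$ a \emph{negative pair} if the coefficient of $t^m$ in $g(G)$ is negative.

The computation in the next proof is the one by which Fraser, Lam, and Le~\cite{FLL} derive the square switch relation for webs~\cite{CKM} from urban renewal. What matters here is that in degree $4$, it produces no negative terms when all four edges of the square are used.

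\begin{lem}\label{l:move}
Let $(G,m)$ be a negative pair with $G$ clean and with $m_e\ge1$ for all edges $e$. If a move transforms $G$ into $G'$, then there is a negative pair $(G',m')$.
\end{lem}
\begin{proof}
For (M1), the matchings of $G$ and $G'$ correspond bijectively. The exponents of the two contracted edges are determined by the other exponents, so $g(G)$ and $g(G')$ have the same coefficients.

For (M2), write $t_i$ for the weight of $e_i$, and put $Z=t_1t_3+t_2t_4$. In $G'$, give weight $1$ to each leg and weight $t_{i+2}/Z$ to $e_i'$. A matching covers by edges of the altered part either none of the vertices $y_i$, or two consecutive ones $y_i,y_{i+1}$, or all four. The corresponding local weights are
\[
1,\ t_i,\ Z \ \text{ in } G, \qquad\qquad 1/Z,\ t_i/Z,\ 1\ \text{ in } G'.
\]
Thus $D_I(G)=Z\,D_I(G')$ and $g(G)=Z^4g(G')$.

A monomial of $g(G')$ having total degree $s'$ in the weights of $e'_1,\dotsc,e'_4$ contributes to $g(G)$ its coefficient, times a monomial, times $Z^{4-s'}$. This contribution is homogeneous of degree $8-s'$ in $t_1,\dotsc,t_4$. Since $t^m$ has degree at least $4$ in these variables, only terms with $s'\le4$ contribute to its coefficient. For these terms, $Z^{4-s'}$ is a polynomial with nonnegative coefficients. Hence the coefficient of $t^m$ is a nonnegative combination of coefficients of $g(G')$, and one of these must be negative.
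\end{proof}

\begin{prop}\label{p:quartic}
If $g(G)$ has nonnegative coefficients for all full graphs $G$, then it has nonnegative coefficients for all graphs $G$.
\end{prop}
\begin{proof}
Any negative pair $(G,m)$ may be cleaned as follows. Delete the edges with $m_e=0$. Then discard the components which do not meet the boundary. Each of these multiplies $g(G)$ by a polynomial in its own variables having nonnegative coefficients, so the pair remains negative. The edge at an interior leaf has exponent $4$, so its other endpoint is either a boundary vertex or another interior leaf, and components of the latter kind have been discarded. The resulting graph is therefore clean, and it has no more regions than $G$.

Suppose that negative pairs exist, and choose one with the fewest regions. We may assume that it is a pair $(G,m)$ as in Lemma~\ref{l:move}. Apply any move to obtain a negative pair $(G',m')$ with the same number of regions.

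We claim that $m'$ has no zero entries. If it does, then cleaning gives a proper subgraph $G''$ of $G'$, which by minimality has the same number of regions. Both graphs become connected when we add the boundary circle, so $G'$ is obtained from $G''$ by attaching trees. Thus $G'$ has an interior leaf which is absent from $G''$. But this leaf is a lollipop, and its edge has exponent $4$ and survives cleaning. This contradiction proves the claim.

We may therefore iterate Lemma~\ref{l:move}, and every graph $H$ obtained from $G$ by moves belongs to a negative pair with the fewest regions. Suppose that $H$ has two edges $e,e'$ with the same endpoints. Then $g(H)$ is obtained from $g(H-e')$ by substituting $t_e+t_{e'}$ for $t_e$. So $H-e'$ belongs to a negative pair and has fewer regions, which is impossible. It follows that $G$ is reduced.

Finally, each operation in Proposition~\ref{p:plabic}\,(1) preserves nonnegativity of the coefficients of $g$. By hypothesis, $g(G)$ then has nonnegative coefficients, a contradiction.
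\end{proof}

\begin{thm}\label{t:four}
For every $p$, the reduced networks of order $p$ form a finite test set for $V_4$.
\end{thm}
\begin{proof}
Write $f\in V_4$ as a linear combination of products of exactly four minors, allowing the empty minor $1$. Replace each minor $\det x_{R,C}$ by $D_{I(R,C)}$ to obtain a quartic $g$. If $f$ is subtraction-free on all reduced networks, then by \eqref{eq:minor} and invariance under (M1), $g$ satisfies the hypothesis of Proposition~\ref{p:quartic}. Thus $g(G)$ has nonnegative coefficients for all graphs $G$. By Subsection~\ref{ss:pass}, $f$ is subtraction-free on all networks.
\end{proof}

For $n\ge5$, let $\mathcal J_n$ be the two-sided ideal of $\rsn$ generated by $z_{[1,5]}$. By Young's rule, $z_{[1,5]}$ annihilates the irreducible module $S^\lambda$ exactly when $\lambda_1\le4$. Thus we have
\[
\rsn/\mathcal J_n\cong\bigoplus_{\lambda\vdash n,\ \lambda_1\le4}\mathrm{End}(S^\lambda).
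\]

\begin{cor}\label{c:four}
For all $n\ge5$, the image of $\cone_n$ in $\rsn/\mathcal J_n$ is polyhedral. It is spanned by the products of at most $n(n-1)$ interval symmetrizers.
\end{cor}
\begin{proof}
Let $\theta$ vanish on $\mathcal J_n$ and be nonnegative on these finitely many products. By Farkas' lemma, it suffices to show that $\theta$ is nonnegative on $\Pi_n$.

The functional $\theta$ is a sum of matrix coefficients of modules $S^\lambda$ with $\lambda_1\le4$. Each such module is a summand of the module induced from the sign character of a Young subgroup having $\lambda_1$ blocks. In the coset basis, the immanants of the matrix entries of this induced module are products of $\lambda_1$ complementary minors, up to sign. Hence $\imm\theta\in V_4$.

Now sweep a flow with $\mu=\nu=(1,\dotsc,1)$ on a reduced network. The factor $z_I$ contributed by a vertex of indegree $1$ may be omitted. Indeed, if the incoming edge comes from a source, then $|I|=1$. Otherwise $I$ is contained in the interval of the tail of that edge, and is disjoint from all intervals swept in between. By \eqref{eq:indeg}, at most $n(n-1)$ factors remain. Thus $\imm\theta$ is subtraction-free on reduced networks by Lemmas~\ref{l:coef}--\ref{l:sweep}, and on all networks by Theorem~\ref{t:four}.
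\end{proof}

\section{A family of convex bodies}\label{s:body}

In degree $r\ge5$, the proof of Lemma~\ref{l:move} can produce negative powers of $Z$. To show that reduced networks really do fail in large degree, we will compare flows on networks of order $3$ to the following polynomials.

For $u,v\in[0,1]^d$, define
\begin{equation}\label{eq:Phi}
\Phi_{u,v}(\alpha,\beta,\gamma)=\sum_\sigma\ \prod_{(a,b)\in\sigma}\gamma\,(u_a-v_b)_+
\prod_{a\text{ free}}(\alpha+u_a)\prod_{b\text{ free}}(\beta-v_b).
\end{equation}
Here $y_+=\max\{y,0\}$, the sum is over partial matchings $\sigma$ between two copies of $[d]$, and an index is \emph{free} if $\sigma$ does not use it. For example, when $d=1$ we have
\[
\Phi_{u,v}=(\alpha+u)(\beta-v)+\gamma(u-v)_+ .
\]
These polynomials belong to the space $P_d$ of real polynomials having degree at most $d$ in each of $\alpha,\beta,\gamma$. Let $Q_d\subset P_d$ be their convex hull. It is compact, and each of its extreme points has the form $\Phi_{u,v}$.

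The coefficient of $\beta^d$ in $\Phi_{u,v}$ is $\prod_a(\alpha+u_a)$, and the coefficient of $\alpha^d$ is $\prod_b(\beta-v_b)$. Thus $\Phi_{u,v}$ determines $u$ and $v$ up to reordering, and the products $\prod_a u_a$ and $\prod_b v_b$ are linear functions of $\Phi_{u,v}$.

We need two more linear functionals. Let $[1]$, $[\beta]$, $[\gamma]$ extract the coefficients of the monomials $1$, $\beta$, $\gamma$, and define
\[
L_0=(-1)^d[1],\qquad L_1=(-1)^{d-1}\big(d\,[\beta]-[\gamma]\big).
\]
Since $u_a-(u_a-v_b)_+=\min\{u_a,v_b\}$, we have
\[
L_0(\Phi_{u,v})=\prod_a u_a\prod_b v_b,\qquad
L_1(\Phi_{u,v})=\sum_{a,b}\min\{u_a,v_b\}\prod_{a'\ne a}u_{a'}\prod_{b'\ne b}v_{b'} .
\]
All coordinates lie in $[0,1]$, and $\min\{u_a,v_b\}\le\sqrt{u_av_b}$. It follows that
\begin{equation}\label{eq:sqrt}
0\le L_1(\Phi_{u,v})\le d^2\sqrt{L_0(\Phi_{u,v})}.
\end{equation}

\begin{prop}\label{p:extreme}
For every $d$, there exist $u,v\in(0,1]^d$ such that $u_1,\dotsc,u_d$ are distinct and $\Phi_{u,v}$ is an extreme point of $Q_d$.
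\end{prop}
\begin{proof}
The statement is trivial for $Q_0=\{1\}$. Fix $d\ge1$, and let $u,v\in(0,1]^{d-1}$ satisfy the statement for $d-1$. For $\epsilon\in[0,1]$, define
\[
q_\epsilon=\Phi_{(u,\epsilon),(v,\epsilon)}\in Q_d .
\]

First we claim that $q_0$ is an extreme point of $Q_d$. For all $u',v'\in[0,1]^{d-1}$ we have
\[
\Phi_{(u',0),(v',0)}=T\Phi_{u',v'},\qquad
T=\alpha\big(\beta+\gamma\,(d-1-\alpha\partial_\alpha-\gamma\partial_\gamma)\big).
\]
Indeed, in a nonzero term of \eqref{eq:Phi}, the new $u$-coordinate is free and contributes $\alpha$. The new $v$-coordinate either is free and contributes $\beta$, or replaces one factor $\alpha+u'_a$ by $\gamma u'_a$. The linear map $T$ is injective, because it multiplies the terms of highest degree in $\beta$ by $\alpha\beta$.

Now write $q_0$ as a convex combination of polynomials \eqref{eq:Phi}, with positive coefficients. The product of the $u$-coordinates and the product of the $v$-coordinates are nonnegative linear functions on $Q_d$ which vanish at $q_0$. So each polynomial in the combination has the form $T\Phi_{u',v'}$. Since $T$ is injective and $\Phi_{u,v}$ is extreme, each equals $q_0$. This proves the claim.

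Let $U\subseteq Q_d$ be the relatively open set on which the coefficient of $\beta^d$, a monic polynomial in $\alpha$, has simple roots. By our choice of $u$, this set contains $q_0$. It suffices to find an extreme point of $Q_d$ in $U$ at which $L_0>0$. Assume that there is none.

By the theorems of Minkowski and Carath\'eodory, we may write $q_\epsilon=\sum_i c_iy_i$ as a convex combination of at most $\dim P_d+1$ extreme points. Let $c(\epsilon)$ be the sum of the coefficients of those $y_i$ which lie outside of $U$. Then $c(\epsilon)\to0$ as $\epsilon\to0$. Otherwise a convergent subsequence would express the extreme point $q_0$ as a convex combination giving positive weight to a point of the compact set $Q_d\smallsetminus U$.

By our assumption and \eqref{eq:sqrt}, $L_1$ vanishes at each $y_i\in U$. Thus \eqref{eq:sqrt} and the Cauchy--Schwarz inequality give
\[
L_1(q_\epsilon)\le d^2\sum_{y_i\notin U}c_i\sqrt{L_0(y_i)}\le d^2\sqrt{c(\epsilon)\,L_0(q_\epsilon)} .
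\]
Put $\rho=\prod_a u_a\prod_b v_b>0$. Then $L_0(q_\epsilon)=\epsilon^2\rho$, while the term $a=b=d$ in the formula for $L_1$ shows that $L_1(q_\epsilon)\ge\epsilon\rho$. We obtain $c(\epsilon)\ge\rho/d^4$ for all $\epsilon>0$, a contradiction.
\end{proof}

\begin{cor}\label{c:separate}
For every $d\ge2$, there exist a linear functional $\ell$ on $P_d$ and vectors $u^*,v^*\in[0,1]^d$ such that
\begin{enumerate}
\item $\ell(\Phi_{u^*,v^*})<0$,
\item $\ell(\Phi_{u,v})>0$ whenever two coordinates of $u$ are equal.
\end{enumerate}
\end{cor}
\begin{proof}
Choose $u^*,v^*$ as in Proposition~\ref{p:extreme}. The extreme point $\Phi_{u^*,v^*}$ is not one of the polynomials in (2), so it lies outside of their compact convex hull. Separate it strictly from this hull by an affine function. Since the monomial $\alpha^d\beta^d$ has coefficient $1$ throughout $Q_d$, this affine function agrees on $Q_d$ with a linear functional.
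\end{proof}

\section{Limits of flows on networks of order three}\label{s:flows}

Fix $d\ge2$. For $N\ge d$, say that a flow on a network of order $3$ has \emph{type $N$} if
\begin{equation}\label{eq:type}
\mu=(d,\,2N,\,N),\qquad \nu=(N+d,\,2N-d,\,d).
\end{equation}
It will be convenient to number its $3N+d$ lanes by the integers $-N-d+1,\dotsc,2N$. Then source $1$ occupies the first $d$ lanes and sink $3$ occupies the last $d$. Sink $1$ occupies the lanes $i\le0$, and source $3$ occupies the lanes $i>N$.

Call the flow \emph{Hessenberg} if its support contains no path from source $3$ to sink $1$. Equivalently, $M_{3,1}=0$ for every routing. For a Hessenberg flow $\kappa$ of type $N$, define
\begin{equation}\label{eq:Psi}
\Psi_\kappa=\EE\big[\alpha^{M_{1,1}}(\beta-1)^{M_{3,3}}(N\gamma)^{M_{1,3}}\big]\in P_d .
\end{equation}

\subsection{The middle cut}\label{ss:cut}
Given a Hessenberg flow, first sweep all interior vertices from which sink $1$ can be reached in the support, and then sweep the others. This is possible because the first set of vertices is closed under taking predecessors. Call the position of the curve between these two phases the \emph{middle cut}. On the middle cut, the lanes $i\le0$ form the edge into sink $1$, and the lanes $i>N$ form the edge out of source $3$.

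The two phases factor $w$ as a product $w'w''$ of independent permutations, where $w'$ fixes the lanes $i>N$ and $w''$ fixes the lanes $i\le0$. Let $X$ be the image of the first $d$ lanes under $w'$, and let $Y$ be the preimage of the last $d$ lanes under $w''$. Then $X$ and $Y$ are independent $d$-element sets, and
\begin{equation}\label{eq:XY}
M_{1,1}=\#\{i\in X\mid i\le0\},\quad M_{3,3}=\#\{i\in Y\mid i>N\},\quad M_{1,3}=|X\cap Y| .
\end{equation}

The distribution of $X$ is invariant under permutations of the lanes of any one edge on the middle cut. Indeed, these lanes have just been shuffled at the tail of the edge, unless the tail is a source, in which case all or none of them belong to $X$. The same invariance holds for $Y$.

\begin{lem}\label{l:sign}
Let $\eta_i$ be the indicator of the event $i\in X$. For distinct lanes $i_1,\dotsc,i_d$, $j_1,\dotsc,j_d$ satisfying $i_a<j_a$ for all $a$, we have
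\begin{equation}\label{eq:sign}
\EE\prod_{a=1}^d(\eta_{i_a}-\eta_{j_a})\ge0 .
\end{equation}
The same holds for $Y$ if $i_a>j_a$ for all $a$. Furthermore, for each set $S$, both $\PP(X=S)$ and $\PP(Y=S)$ are at most $\binom Nd^{-1}$.
\end{lem}
\begin{proof}
We show that the inequalities \eqref{eq:sign} hold at every stage of the first phase. Initially $\eta$ is weakly decreasing, so every factor is nonnegative. Now shuffle an interval $I$. If $I$ contains both $i_a$ and $j_a$ for some $a$, then the new expectation is $0$ by symmetry. Otherwise every permutation of $I$ preserves the relations $i_a<j_a$, and the new expectation is an average of old ones.

Recall that $\eta_j=0$ for $j>N$. Choosing $j_2,\dotsc,j_d>N$ in \eqref{eq:sign}, we see that $\PP(X=S)$ weakly increases when an element of $S$ is replaced by a smaller lane not in $S$. It is therefore largest on the $d$-element subsets of the lanes $i\le0$. These $\binom{N+d}d$ sets are equally likely, which gives the bound for $X$.

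For $Y$, reverse the order of the lanes and read the second phase backwards. Now $Y$ avoids the lanes $i\le0$, and the $\binom Nd$ subsets of size $d$ of the lanes $i>N$ are equally likely.
\end{proof}

\subsection{Flows on small networks}
List the elements of $X$ and $Y$ as $(X_1,\dotsc,X_d)$ and $(Y_1,\dotsc,Y_d)$, in independent uniformly random orders, and put
\[
\xi_N(\mathbf i)=N^d\,\PP\big((X_a)=\mathbf i\big),\qquad
\zeta_N(\mathbf j)=N^d\,\PP\big((Y_b)=\mathbf j\big).
\]
By Lemma~\ref{l:sign}, these functions are bounded by a constant depending only upon $d$. Group the terms of \eqref{eq:Psi} according to the partial matching $\sigma=\{(a,b)\mid X_a=Y_b\}$. By \eqref{eq:XY}, we have
\begin{equation}\label{eq:riemann}
\Psi_\kappa=\sum_\sigma\frac{\gamma^{|\sigma|}}{N^{2d-|\sigma|}}
\sum_{\mathbf i,\mathbf j}\xi_N(\mathbf i)\,\zeta_N(\mathbf j)\,
\alpha^{\#\{a\,\mid\, i_a\le0\}}(\beta-1)^{\#\{b\,\mid\, j_b>N\}},
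\end{equation}
where the inner sum is over tuples in which $i_a=j_b$ exactly when $(a,b)\in\sigma$.

After we divide lane numbers by $N$, each inner sum is a Riemann sum in $2d-|\sigma|$ variables, which in the limit range over $(-1,2]$. For $u,v\in[0,1]^d$, define the functions
\[
\chi_u(y)=\prod_a\mathbf 1[y_a\le u_a],\qquad \chi'_v(y)=\prod_b\mathbf 1[y_b>v_b]
\]
on $(-1,2]^d$. With $\chi_u,\chi'_v$ in place of $\xi_N,\zeta_N$, the integrals corresponding to \eqref{eq:riemann} factor. A free index $a$ contributes $\alpha+u_a$, a free index $b$ contributes $(1-v_b)+(\beta-1)$, and a matched pair contributes $\gamma(u_a-v_b)_+$. Their sum is therefore $\Phi_{u,v}$.

\begin{prop}\label{p:small}
Let $\ell$ be as in Corollary~\ref{c:separate}. For all sufficiently large $N$, every Hessenberg flow $\kappa$ of type $N$ on a network with at most $d$ edges satisfies $\ell(\Psi_\kappa)>0$.
\end{prop}
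\begin{proof}
Suppose that there is a sequence of such flows with $N\to\infty$ and $\ell(\Psi_\kappa)\le0$. The edges on the middle cut divide the lanes into at most $d$ intervals. On tuples of distinct lanes, $\xi_N$ and $\zeta_N$ depend only upon the intervals containing these lanes.

Pass to a subsequence along which the number of intervals is constant, and along which their rescaled endpoints and the finitely many values of $\xi_N$ and $\zeta_N$ converge. Since $\xi_N$ and $\zeta_N$ are bounded, intervals of length $o(N)$ contribute $o(1)$ to \eqref{eq:riemann}, as does the requirement that lanes be distinct. The remaining intervals subdivide $(-1,2]$ at a set $B\subset[0,1]$ of at most $d-1$ points, which include $0$ and $1$. We obtain limiting step functions $\xi,\zeta$ on $(-1,2]^d$, each having integral $1$. The polynomials $\Psi_\kappa$ converge to the integral form of \eqref{eq:riemann} for $\xi$ and $\zeta$.

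The function $\xi$ vanishes whenever a coordinate exceeds $1$. Telescoping in each coordinate gives
\[
\xi=\sum_{u\in B^d}c_u\,\chi_u ,
\]
where $c_u$ is the mixed difference of $\xi$ at $u$: in each coordinate, take the value just below $u_a$ minus the value just above it. Choose distinct lanes $i_a,j_a$ in the intervals of positive limiting length just below and just above $u_a$. Then $c_u$ is the limit of $N^d/d!$ times the left-hand side of \eqref{eq:sign}, so $c_u\ge0$. In the same way, we have $\zeta=\sum_{v\in B^d}c'_v\,\chi'_v$ with $c'_v\ge0$. It follows that
\[
\lim\Psi_\kappa=\sum_{u,v\in B^d}c_uc'_v\,\Phi_{u,v},
\]
and these coefficients are not all zero. Since $|B|<d$, each $u\in B^d$ has two equal coordinates. By Corollary~\ref{c:separate}\,(2), $\ell$ is positive at the limit, a contradiction.
\end{proof}

\subsection{Flows approximating a given point}

\begin{prop}\label{p:ladder}
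For all $u,v\in[0,1]^d$, there are Hessenberg flows $\kappa_N$ of type $N$ such that $\Psi_{\kappa_N}$ converges to a positive multiple of $\Phi_{u,v}$.
\end{prop}
\begin{proof}
We may assume that $u_1\le\cdots\le u_d$ and $v_1\ge\cdots\ge v_d$. For $a=1,\dotsc,d$, put
\[
l_a=-N-d+a,\qquad h_a=\lfloor Nu_a\rfloor,\qquad k_a=\lfloor Nv_a\rfloor+1,\qquad r_a=2N+1-a .
\]
Let $w'$ and $w''$ be independent, with distributions
\[
D'=z_{[l_d,h_d]}\cdots z_{[l_1,h_1]},\qquad D''=z_{[k_1,r_1]}\cdots z_{[k_d,r_d]} .
\]
Let $\kappa_N$ be the flow on the star network of $D'D''$, with $\mu,\nu$ as in \eqref{eq:type}. Its table is distributed as $M(w'w'')$. Since $w'$ fixes the lanes $i>N$ and $w''$ fixes the lanes $i\le0$, the flow is Hessenberg. For the same reason, \eqref{eq:XY} and \eqref{eq:riemann} hold with $X_a=w'(l_a)$ and $Y_b=(w'')^{-1}(r_b)$.

We claim that $(X_1,\dotsc,X_d)$ is uniformly distributed on the set $\Omega$ of tuples of distinct lanes satisfying $l_1\le X_a\le h_a$. By induction on the number of factors, before the last factor of $D'$ is applied, the tuple is uniform on the members of $\Omega$ whose first entry is $l_1$. The permutations of $[l_1,h_1]$ preserve $\Omega$ and act transitively on its possible first entries. Thus the last factor produces the uniform distribution on $\Omega$. By symmetry, $(Y_1,\dotsc,Y_d)$ is uniform on the tuples of distinct lanes satisfying $k_b\le Y_b\le r_1$.

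The rescaled functions $\xi_N$ and $\zeta_N$ are therefore bounded, and they converge almost everywhere to $\chi_u/\prod_a(1+u_a)$ and $\chi'_v/\prod_b(2-v_b)$. The result follows from \eqref{eq:riemann}.
\end{proof}

\section{Arbitrary polynomials in a fixed order}\label{s:order}

\begin{thm}\label{t:order}
The space of all polynomials in the entries of a $p\times p$ matrix has a finite test set if and only if $p\le2$. In particular, for every $d$ there is a polynomial in the entries of a $3\times3$ matrix which is subtraction-free on all planar networks with at most $d$ edges, but not on all planar networks.
\end{thm}
\begin{proof}
For $p=1$, a single edge is a test set. For $p=2$, write $\Delta=\det x$. Since $x_{1,1}x_{2,2}=\Delta+x_{1,2}x_{2,1}$, every polynomial $f$ is a linear combination of the products
\begin{equation}\label{eq:twobasis}
x_{1,2}^a\,x_{2,1}^b\,\Delta^c\,x_{i,i}^e\qquad(a,b,c,e\ge0,\ i=1,2).
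\end{equation}
Let $F_1$ consist of two horizontal paths, a rung directed from the second to the first, and a later rung directed from the first to the second. On $F_1$, the polynomials $x_{1,1},x_{1,2},x_{2,1},\Delta$ become multiplicatively independent monomials. When written in terms of these four, the products \eqref{eq:twobasis} with $i=2$ and $e\ge1$ involve only negative powers of $x_{1,1}$. So the coefficients in $f$ of the products with $i=1$ are coefficients of $f(A(F_1))$. The vertical reflection $F_2$ of $F_1$ does the same for $i=2$. Thus a polynomial which is subtraction-free on $F_1$ and $F_2$ is a nonnegative combination of products of minors, and $\{F_1,F_2\}$ is a test set.

Now let $p=3$ and fix $d\ge2$. Choose $\ell,u^*,v^*$ as in Corollary~\ref{c:separate}. By Propositions~\ref{p:small} and \ref{p:ladder}, we may choose $N$ so that
\begin{enumerate}
\item $\ell(\Psi_\kappa)>0$ for all Hessenberg flows $\kappa$ of type $N$ on networks with at most $d$ edges,
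\item $\ell(\Psi_{\kappa^*})<0$ for some Hessenberg flow $\kappa^*$ of type $N$ on some network $F^*$.
\end{enumerate}
For a constant $C>0$, define
\[
f=\sum_M\Big(\ell\big(\alpha^{M_{1,1}}(\beta-1)^{M_{3,3}}(N\gamma)^{M_{1,3}}\big)+C\,M_{3,1}\Big)\frac{x^M}{M!},
\]
where $M$ ranges over nonnegative integer matrices with row and column sums \eqref{eq:type}. Only flows of type $N$ appear in $f(A(F))$.

By Lemma~\ref{l:coef}, the coefficient of a Hessenberg flow $\kappa$ is a positive multiple of $\ell(\Psi_\kappa)$, whatever the value of $C$. Every other flow satisfies $\EE M_{3,1}>0$, so its coefficient is positive when $C$ is large. Up to isomorphism and isolated vertices, there are finitely many flows of type $N$ on networks with at most $d$ edges. Thus one value of $C$ makes $f$ subtraction-free on all of these networks. By (2), $f$ is not subtraction-free on $F^*$.

Finally, let $p>3$, and consider a finite set of networks of order $p$, each having at most $d$ edges. View $f$ as a polynomial in the upper left $3\times3$ submatrix of $x$. Deleting the other sources and sinks shows that $f$ is subtraction-free on each of these networks. It is not subtraction-free on the network formed from $F^*$ by adding $p-3$ disjoint horizontal edges.
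\end{proof}

In particular, Theorem~\ref{t:four} fails for $V_r$ when $r$ is large, even in order $3$. For Stembridge's cone we have the following consequence.

\begin{cor}\label{c:blocks}
For every $m$, there exist $n$, compositions $\mu,\nu$ of $n$ with three parts, and $D\in\Pi_n$ such that $z_\mu Dz_\nu$ is not a nonnegative combination of elements $z_\mu Ez_\nu$ in which $E$ is a product of at most $m$ interval symmetrizers.
\end{cor}
\begin{proof}
Let $d$ bound the number of edges in the order-$3$ star network of any such product $E$. Let $f=\sum_M\phi(M)x^M/M!$ be the polynomial constructed above. By Lemma~\ref{l:coef}, the linear functional $w\mapsto\phi(M(w))$ is nonnegative at every element $z_\mu Ez_\nu$. It is negative at the distribution $z_\mu D'D''z_\nu$ of $\kappa^*$.
\end{proof}

\section{Other Coxeter groups and open problems}\label{s:open}

For a finite Coxeter group $W$, let $\cone(W)\subset\mathbb R[W]$ be the cone spanned by all products of averages of standard parabolic subgroups. Then $\cone(\sn)=\cone_n$. The next result shows that an affirmative answer to Stembridge's question cannot follow from an argument valid in all types.

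\begin{prop}\label{p:dihedral}
The cone $\cone(W)$ is not polyhedral for $W$ of type $I_2(m)$ with $m\ge5$ (including $G_2$), or of type $H_3$ or $H_4$.
\end{prop}
\begin{proof}
Let $W$ have type $I_2(m)$. For $j=1,2$, let $\chi_j$ be the character of the two-dimensional representation in which the generators are reflections in lines meeting at angle $j\pi/m$. The parabolic averages act as the identity, as the projections onto these two lines, and as $0$. So at each product of such averages, $(\chi_1,\chi_2)$ equals $(2,2)$, or $(0,0)$, or
\[
\big(\cos^{2k}(\pi/m),\ \cos^{2k}(2\pi/m)\big)
\]
for some $k\ge0$, and every $k$ occurs. Since $0<\cos(2\pi/m)<\cos(\pi/m)$, the image of $\cone(W)$ in $\mathbb R^2$ omits the point $(1,0)$, but its closure contains this point. Thus $\cone(W)$ is not polyhedral.

The groups $H_3$ and $H_4$ have a standard parabolic subgroup $W'$ of type $I_2(5)$. The elements of $\cone(W)$ supported on $W'$ form a face, and this face is $\cone(W')$.
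\end{proof}

In type $\mathsf A$, the first case not covered by Corollary~\ref{c:four} is the following.

\begin{prob}
Decide whether the image of $\cone_n$ in the five-column quotient of $\rsn$ is polyhedral for all $n$.
\end{prob}

The degrees of the polynomials in Theorem~\ref{t:order} grow with $d$, so that theorem does not rule out a finite test set for each fixed degree. Our proof uses compactness and gives no explicit bound on these degrees.

\begin{prob}
Find the least $r$ for which the reduced networks of some order fail to be a test set for $V_r$.
\end{prob}

\begin{prob}
Find an algorithm which decides whether a polynomial in the entries of a $3\times3$ matrix is subtraction-free on all planar networks, or show that none exists.
\end{prob}

\end{document}
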